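\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The periodically forced KdV equation]{Failure of asymptotic periodicity for the periodically forced Korteweg--de Vries equation on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that time-periodic Dirichlet data for the Korteweg--de Vries equation on the half-line need not produce a solution which approaches a state of the same period. This already happens for a sinusoidal wavemaker and, if there is no drift term, for all small nonzero data of mean zero.
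\end{abstract}

\maketitle

\section{Introduction}

The long-time behavior of integrable wave equations is much less understood on the half-line than on the line, because the evolution of the spectral data involves boundary values which are not prescribed. A basic example is the wavemaker problem for the Korteweg--de Vries (KdV) equation,
\begin{equation}\label{kdv}
u_t+\alpha u_x+6uu_x+u_{xxx}=0,\qquad u(0,t)=g(t),\qquad x,t\ge0,
\end{equation}
where $g$ is real and has period $T$. The value $\alpha=1$ gives the model for water waves in a channel, and $\alpha=0$ gives the standard form of the equation. Smooth compatible data have global smooth solutions; see Bona and Winther \cite{BW} and Faminskii \cite{F}.

In the experiments of Bona, Pritchard, and Scott \cite{BPS}, the motion at each point of the channel soon became periodic, with the period of the wavemaker. This raised the question whether the solutions of \eqref{kdv} share this property, which is known as asymptotic or eventual periodicity. Bona, Sun, and Zhang \cite{BSZ} proved it for small data after adding a damping term, and Bona and Wu \cite{BWu} proved it for the linearized equation. Shen, Wu, and Yuan \cite{SWY} gave numerical evidence for the nonlinear equation, and Bona and Lenells \cite{BL} confirmed it up to second order in the amplitude when $\alpha=1$. The long-time analysis of integrable equations with a driven boundary is also one of the problems in Deift's list \cite{D}.

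It is known, on the other hand, that a raised boundary value can generate solitons. This was seen numerically by Chu, Xiang, and Baransky \cite{CXB} and described through formal modulation theory by Marchant and Smyth \cite{MS}.

Here we answer the question in the negative. There are absolute constants $c_1,C_1>0$ such that, for
\begin{equation}\label{window}
g(t)=a\sin\omega t,\qquad C_1\alpha^{1/2}\omega^{1/3}<a\le c_1\omega^{2/3},
\end{equation}
no smooth decaying solution of \eqref{kdv} approaches a state of period $2\pi/\omega$, whatever its initial value (Theorem~\ref{thm:sine}). For $\alpha=1$ this range of amplitudes is nonempty for all large $\omega$. For $\alpha=0$ it contains all small amplitudes. The result follows from a necessary condition for general small periodic data (Theorem~\ref{thm:main}).

The reason is a quantization. An asymptotically periodic solution either injects almost no mass into the half-line, or it emits at least one soliton in every period. Small data do not supply enough $L^2$ norm for the second possibility. The mean flow created by the nonlinearity excludes the first.

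Several of our tools are classical. The evolution of Weyl functions by linear fractional maps goes back to Sakhnovich \cite{S}. Floquet theory for the time part of a Lax pair was applied to periodic boundary values by Boutet de Monvel and Kotlyarov \cite{BK} and by Lenells and Fokas \cite{LF}. The flow of eigenvalues created by a periodic driver was studied for the Toda lattice by Deift, Kriecherbauer, and Venakides \cite{DKV}. Our treatment of the discriminant is modeled on the theory of Hill's equation \cite{MO}, and Section~\ref{sec:laws} uses the test function method \cite{MP}.

Throughout, $\alpha\ge0$, and a \emph{solution} is a real solution of \eqref{kdv} which is a smooth function of $t\ge0$ with values in every Sobolev space $H^k(\R_+)$. Nothing else is required of $u(\cdot,0)$. In particular, a wavemaker which is started smoothly from rest is covered after a shift of time. We call $u$ \emph{asymptotically $T$-periodic} if it satisfies the following hypothesis, which allows for convergence either of the unknown boundary values or of the wave profile.

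\begin{hypothesis}\label{hyp}
At least one of the following conditions holds.
\begin{enumerate}[\rm(i)]
\item There are $T$-periodic functions $h_1,h_2\in L^2_{\rm loc}(\R)$ such that
\[
\int_t^{t+T}\big(|u_x(0,s)-h_1(s)|^2+|u_{xx}(0,s)-h_2(s)|^2\big)ds\to0,\qquad t\to\infty.
\]
\item There are $\ell>0$ and a smooth function $U$ on $[0,\ell]\times\R$, $T$-periodic in $t$, such that $\sup_{0\le x\le\ell}|u(x,t)-U(x,t)|\to0$ as $t\to\infty$. In this case we set $h_1=U_x(0,\cdot)$ and $h_2=U_{xx}(0,\cdot)$.
\end{enumerate}
\end{hypothesis}

Both conditions ask for a periodic limit. We do not address the weaker property $u(x,t+T)-u(x,t)\to0$, sometimes also called eventual periodicity, in the case where no such limit exists.

The function $T^{2/3}u(T^{1/3}x,Tt)$ solves \eqref{kdv} with $\alpha$ and $g$ replaced by
\begin{equation}\label{scale}
T^{2/3}\alpha\qquad\text{and}\qquad T^{2/3}g(Tt).
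\end{equation}
Thus we take $T=1$, and we assume Hypothesis~\ref{hyp} in all statements preceding Theorem~\ref{thm:main}. The letters $c,C$ denote positive absolute constants.

\section{The Weyl solutions at the boundary}

In this section we relate the Schr\"odinger operator associated with $u$ to a periodic system in the time variable. Set
\[
b=\alpha/6,\qquad v=u+b,\qquad v_0(t)=g(t)+b.
\]
Then
\begin{equation}\label{cons}
v_t+(3v^2+v_{xx})_x=0,
\end{equation}
which is the compatibility condition for the Lax equations
\begin{equation}\label{lax}
-\psi_{xx}-v\psi=z\psi,\qquad \psi_t=(4z-2v)\psi_x+v_x\psi.
\end{equation}
Let $H(t)=-\frac{d^2}{dx^2}-v(\cdot,t)$ in $L^2(\R_+)$, with a Dirichlet condition at $0$. Its essential spectrum is $[-b,\infty)$. For $E<-b$ let $\cN(E,t)$ be the number of its eigenvalues below $E$.

At $x=0$ the vector $Y=(\psi,\psi_x)^\top$ satisfies
\begin{equation}\label{time}
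Y_t=\begin{pmatrix} v_x&4z-2v_0\\ v_{xx}-(4z-2v_0)(z+v_0)&-v_x\end{pmatrix}Y.
\end{equation}
Let $\Phi_n(z,t)$ be the propagator of \eqref{time} from time $n$ to time $n+t$. The \emph{periodic system} is obtained by replacing $v_x,v_{xx}$ with $h_1,h_2$, and $\Phi(z,t)$ is its propagator from $0$ to $t$. We write
\[
M_n(z)=\Phi_n(z,1),\qquad M(z)=\Phi(z,1),\qquad \Delta(z)=\operatorname{tr}M(z).
\]
These matrices are entire in $z$, real for real $z$, and have determinant one. Finally, we introduce the mass flux and its limiting mean,
\[
J(t)=(3v^2+v_{xx})(0,t),\qquad F=\int_0^1(3v_0^2+h_2)\,dt.
\]

\begin{lemma}\label{lem:conv}
We have $\Phi_n\to\Phi$ uniformly for $t\in[0,1]$ and $z$ in compact sets. Moreover, $t^{-1}\int_0^tJ\,ds\to F$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Under condition (i) this follows from Gronwall's inequality. Assume (ii). Then $U+b$ solves \eqref{cons}, since it is a uniform limit of solutions.

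Choose $\chi_0,\chi_1\in C_c^\infty(0,1)$ with $\int\chi_i(x)x^jdx=\delta_{ij}$ for $i,j\in\{0,1\}$, and put $\chi_{i,r}(x)=r^{-1-i}\chi_i(x/r)$ with $r<\ell$. For a joint solution $\psi$ of \eqref{lax} let $Z_i=\int\chi_{i,r}\psi\,dx$. Then
\[
\frac{dZ_i}{dt}=\int\big(\chi_{i,r}(4z-3v)\psi_x-\chi_{i,r}'v\psi\big)dx .
\]
Expressing $\psi$ through $Y$ by the first equation in \eqref{lax}, we get $Z=P_1Y$ and $Z_t=P_2Y$. The matrices $P_1,P_2$ depend continuously on $z$ and on $v(\cdot,t)\in C[0,r]$, and $P_1=I+O(r)$ uniformly for bounded $z$ and $v$. Fix $r$ so small that $P_1$ is invertible. The system $Z_t=P_2P_1^{-1}Z$ and the matrix $P_1$ converge uniformly to those belonging to $U+b$. This proves the first claim.

If $\chi$ is supported in $[0,\ell)$ and equals $1$ near $0$, then
\[
J=\frac{d}{dt}\int v\chi\,dx-\int(3v^2\chi'+v\chi''')\,dx .
\]
The same formula holds for $U+b$, and the second claim follows.
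\end{proof}

We write $k=\sqrt z$ with $\Im k\ge0$, and $\sigma_1,\sigma_3$ are the usual Pauli matrices.

\begin{lemma}\label{lem:asym}
As $|z|\to\infty$, uniformly in $\arg z$,
\begin{equation}\label{asM}
S^{-1}M(z)S=\E^{4\I k^3\sigma_3}+o\big(\E^{4|\Im k^3|}\big),\qquad
S=\begin{pmatrix}1&1\\ \I p&-\I p\end{pmatrix},
\end{equation}
where $p=k(1+v_0(0)/z)^{1/2}$. Moreover,
\begin{equation}\label{asD}
\log\Delta(-\kappa^2)=4\kappa^3-\frac{F}{2\kappa}+O(\kappa^{-3/2}),\qquad \kappa\to+\infty.
\end{equation}
\end{lemma}

\begin{proof}
Define $p(t)$ and $S(t)$ in the same way with $v_0(t)$, and put $Y=S(t)Z$. Since $(4z-2v_0)p=4k^3-\frac{3v_0^2}{2k}+O(k^{-3})$, the periodic system becomes
\[
Z_t=(d\sigma_3+A_1+A_2)Z,\qquad d=\I\Big(4k^3-\frac{3v_0^2+h_2}{2k}\Big).
\]
Here $A_1=h_1\sigma_1+O(|h_2|/|k|)$ is off-diagonal and $A_2=O((1+|h_2|)/|k|^2)$.

Expand the propagator in its Dyson series around $\E^{4\I k^3t\sigma_3}$ and divide by $\E^{4|\Im k^3|}$. The $n$-th term is bounded by $K^n/n!$, with $K$ independent of $k$. The terms containing a factor other than $h_1\sigma_1$ add up to $O(1/|k|)$. In a term containing only $n\ge1$ factors $h_1\sigma_1$, the function $h_1(t_1)\cdots h_1(t_n)$ is integrated against an exponential of modulus at most one, whose exponent is affine in $t_1$ with slope $\pm8\I k^3$. Such a term tends to zero by the Riemann--Lebesgue argument. This gives \eqref{asM}.

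For $k=\I\kappa$, expand around $\exp(\sigma_3\int d)$ instead, and divide by $\exp(\int_0^1d)=\exp(4\kappa^3-F/2\kappa)$. The unperturbed propagator over a time interval of length $s$ becomes $\operatorname{diag}(1,O(\E^{-8\kappa^3s}))$. The terms containing $A_2$ add up to $O(\kappa^{-2})$. A term containing only $n\ge1$ factors $A_1$ passes through the second component during a time interval adjacent to some $t_j$. As $A_1$ is bounded in $L^2$, the Cauchy--Schwarz inequality in $t_j$ bounds this term by $\kappa^{-3/2}K^n/(n-1)!$. This gives \eqref{asD}.
\end{proof}

For $z\notin[-b,\infty)$ let $\psi(z,\cdot,t)$ be the Weyl solution of $H(t)$, that is, a nonzero square integrable solution of the first equation in \eqref{lax}. The Weyl function $m(z,t)=\psi_x(z,0,t)/\psi(z,0,t)$ maps $\C_+$ into $\C_+$. We identify a line in $\C^2$ with its slope, so that matrices act on slopes as linear fractional maps.

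\begin{lemma}\label{lem:weyl}
The Weyl solutions have the following properties.
\begin{enumerate}[\rm(i)]
\item The line with slope $m(z,t)$ is transported by \eqref{time}.
\item As $n\to\infty$, $m(z,n)$ converges locally uniformly on $\C_+$ to a holomorphic function $m\colon\C_+\to\C_+$, and
\[
M(z)\begin{pmatrix}1\\ m(z)\end{pmatrix}=\la(z)\begin{pmatrix}1\\ m(z)\end{pmatrix}.
\]
The function $\la$ is holomorphic and nonzero on $\C_+$ and continuous up to $\R$. For large $\kappa$, $\la(-\kappa^2)$ is the larger eigenvalue of $M(-\kappa^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For nonreal $z$ we can take $\psi=\chi+(H(t)-z)^{-1}(\chi''+v\chi+z\chi)$, where $\chi$ is a cutoff equal to $1$ near $0$. This is a smooth function of $t$ with values in every $H^k(\R_+)$. By \eqref{cons}, the function $\psi_t-(4z-2v)\psi_x-v_x\psi$ solves the first equation in \eqref{lax}. It is square integrable and hence a multiple of $\psi$. This proves the claim for nonreal $z$, and for $z<-b$ it follows by continuity.

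(ii) On the open dense set where $\Delta(z)\notin[-2,2]$, the map $M(z)$ has an attracting and a repelling fixed point. By (i), $m(z,n+1)=M_n(z)m(z,n)$, and $M_n\to M$. Hence $m(z,n)$ converges to one of the two fixed points. This is Poincar\'e's observation on recurrences: an orbit which does not tend to the repelling point eventually enters any small disc about the attracting point and stays there. Since the functions $m(\cdot,n)$ form a normal family, they converge locally uniformly. The limit either maps into $\C_+$ or is a constant in $\R\cup\{\infty\}$, and it is fixed by $M(z)$ for all $z\in\C_+$.

On the ray $\arg z=5\pi/6$ we have $\Im k^3<0$. By \eqref{asM}, far out on this ray the fixed points are $\I k(1+o(1))$ and $-\I k(1+o(1))$, and the first one belongs to the larger eigenvalue. The first lies in the upper and the second in the lower half-plane. So $m$ is the first one, and in particular it is not constant. As $|\Delta|>2$ for large $z$ with $5\pi/6\le\arg z\le\pi$, the eigenvalue $\la$ remains the larger one in this sector. Continuity up to $\R$ follows from $\la^2-\Delta\la+1=0$.
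\end{proof}

For real $z=E$ write the real solutions of the periodic system as $Y=r(\sin\theta,\cos\theta)^\top$, and let $\rho(E)=\lim_{t\to\infty}\theta(t)/t$ be the rotation number. It is continuous and independent of the solution.

\begin{lemma}\label{lem:rot}
For every real $E$, the angle of every nonzero real solution of \eqref{time} also satisfies $\theta(t)/t\to\rho(E)$, and $\la(E)=|\la(E)|\E^{\I\rho(E)}$. Moreover,
\begin{equation}\label{count}
\lim_{t\to\infty}\frac{\cN(E,t)}{t}=-\frac{\rho(E)}{\pi},\qquad E<-b.
\end{equation}
\end{lemma}

\begin{proof}
Over $j$ periods, the angle of a solution of the periodic system changes by $j\rho$ up to an error of at most $2\pi$. By Lemma~\ref{lem:conv} the same holds for \eqref{time} on $[n,n+j]$, with error at most $3\pi$, once $n$ is large. As $j$ is arbitrary, the first claim follows.

If $|\Delta(E)|\ge2$, there is a real eigenvector, and $\E^{\I\rho}$ is the sign of the eigenvalues. If $|\Delta(E)|<2$, then $m(E+\I0)$ is the fixed point in $\C_+$. The vectors $\Im(\E^{\I\beta}(1,m)^\top)$ then form an ellipse on which $\theta$ increases with $\beta$, and $M(E)$ acts by $\beta\mapsto\beta+\arg\la$. Thus $\la=\E^{\I\rho}$.

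Now let $E<-b$. Take the solution of \eqref{lax} which is the Weyl solution at every time, and let $\theta(x,t)$ be its Pr\"ufer angle, chosen continuously. On a compact time interval there is an $X$ with $v+E<0$ for $x\ge X$, so that $\psi$ has no zeros there. Hence, for large $x$, the angle lies in an interval $(j\pi,(j+1)\pi)$ which does not depend on $t$. The number of zeros of $\psi(\cdot,t)$ in $(0,\infty)$ is therefore $j-\lfloor\theta(0,t)/\pi\rfloor$. By Sturm's oscillation theory \cite[Section 14]{W} it differs from $\cN(E,t)$ by at most one. This proves \eqref{count}.
\end{proof}

\section{The Floquet exponent}

We now determine the function
\[
w=\log\la,
\]
with the branch fixed by $\Im w=\rho$ on $\R$. By \eqref{count}, $\Im w$ is nonincreasing on $(-\infty,-b)$. The essential spectrum gives a complementary restriction on the rest of the real line.

\begin{lemma}\label{lem:ess}
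We have $\Re w(E)\ge0$ for $E>-b$.
\end{lemma}

\begin{proof}
Suppose that $|\la(E)|<1$. Then $M(E)$ has two fixed points in $\R\cup\{\infty\}$, and $m(z)$ is the repelling fixed point of $M(z)$ for $z\in\C_+$ near $E$. Choose a small closed disc $D$ on the Riemann sphere, symmetric with respect to $\R$, about the repelling fixed point of $M(E)$. There are a neighborhood $\Omega\subset\C$ of $E$ and an $n_0$ such that the maps $M_n(z)^{-1}$ are uniform contractions of $D$ for $z\in\Omega$ and $n\ge n_0$. We may also assume that $m(\Omega\cap\C_+)$ lies in the interior of $D$. The limit
\[
s(z)=\lim_{n\to\infty}M_{n_0}(z)^{-1}\cdots M_n(z)^{-1}\zeta_n
\]
exists and is the same for all sequences $\zeta_n\in D$. Taking $\zeta_n$ constant and real shows that $s$ is meromorphic in $\Omega$ and real on $\Omega\cap\R$. Taking $\zeta_n=m(z,n+1)$ for large $n$ shows that $s(z)=m(z,n_0)$ on $\Omega\cap\C_+$. So the spectrum of $H(n_0)$ is discrete near $E$, and hence $E<-b$.
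\end{proof}

Since $\Delta=\la+\la^{-1}$, we have $\Delta^2-4=(\la-\la^{-1})^2$ on $\C_+$, and
\[
w'(z)^2=R(z),\qquad R=\frac{(\Delta')^2}{\Delta^2-4}.
\]
In particular, all zeros of $\Delta^2-4$ of odd order are real. By \eqref{asD} they are bounded from below, and we denote them by $E_0<E_1<\cdots$.

We call the intervals $[E_{2j},E_{2j+1}]$ \emph{bands} and the intervals $(E_{2j-1},E_{2j})$, $j\ge1$, \emph{gaps}. If there is a last point $E_{2N}$, then $[E_{2N},\infty)$ is also a band. On the bands $|\Delta|\le2$ and $\Re w=0$. In each gap we choose a point $\mu_j$ at which $|\Delta|$ is maximal, so that $|\Delta(\mu_j)|>2$ and $\Delta'(\mu_j)=0$.

\begin{lemma}\label{lem:div}
The number of points $E_i$ is odd or infinite. There is a $z_*\in\R$ such that $R(z)/(z-z_*)^2$ has simple poles at the points $E_i$, double zeros at the points $\mu_j$, and no other zeros or poles. The boundary values of $\varphi(z)=w'(z)/(z-z_*)$ satisfy
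\begin{equation}\label{signs}
\begin{aligned}
&\varphi>0\quad\text{on $(-\infty,E_0)$ and on each $(\mu_j,E_{2j})$},\\
&\varphi\in\I\R_+\quad\text{in the interior of the bands}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{asM}, $\Delta=2\cos4k^3+o(\E^{4|\Im k^3|})$. Cauchy's estimate on discs of radius $1/|k|$ gives $\Delta'=-12k\sin4k^3+o(|k|\E^{4|\Im k^3|})$. On the circles $4|k|^3=(n+\frac12)\pi$ we have $|\sin4k^3|\ge c\,\E^{4|\Im k^3|}$, and therefore
\begin{equation}\label{circ}
R(z)=-36z(1+o(1)).
\end{equation}
So the orders of the zeros and poles of $R$ inside such a circle add up to $1$, provided $n$ is large. Also, $R$ has opposite signs at the two real points of the circle. Hence the circle encloses an odd number of the points $E_i$, say $E_0,\dots,E_{2N}$.

At a zero of $\Delta^2-4$ of order $l$, the function $R$ has order $l-2$. At all other points its order is even and nonnegative, and at $\mu_j$ it is at least $2$. Subtract $-1$ from the order at each $E_i$, and $2$ from the order at each $\mu_j$. What remains is even and nonnegative everywhere, and its sum is $1+(2N+1)-2N=2$. It is thus concentrated at a single point $z_*$. This point is real by symmetry, and it is the same for all large circles.

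Far to the left, $\Re w$ is positive and unbounded by \eqref{asD} and Lemma~\ref{lem:weyl}. As $w'$ is real and has no zeros there, $w'<0$ and $\varphi>0$. When we move to the right along the upper side of $\R$, the argument of $\varphi$ increases by $\pi/2$ at each $E_i$ and decreases by $\pi$ at each $\mu_j$. This gives \eqref{signs}.
\end{proof}

The two restrictions on $w$ leave room for only finitely many gaps.

\begin{theorem}\label{thm:fin}
There are finitely many points $E_0<\dots<E_{2N}=:e$, and
\begin{equation}\label{range}
-2b\le e\le0,\qquad z_*\le0,\qquad E_{2N-1}\le z_*\ \text{ if }N\ge1 .
\end{equation}
We have $w'(z)=\I f(z)/\sqrt{z-e}$, where
\begin{align}
f(z)&=6(z-z_*)\prod_{j=1}^N\frac{z-\mu_j}{\sqrt{(z-E_{2j-2})(z-E_{2j-1})}}\label{prod}\\
&=6z-3e+\int\frac{\sqrt{e-s}}{z-s}\,d\nu(s).\label{cauchy}
\end{align}
Here each factor of the product tends to $1$ at infinity, and $d\nu=-\pi^{-1}d\rho=\pi^{-1}|w'|\,ds$ on the bounded bands, with $\nu=0$ elsewhere. The $\nu$-measure of each bounded band is a positive integer, and
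\begin{equation}\label{flux}
F=3e^2+4\int\sqrt{e-s}\,d\nu(s).
\end{equation}
\end{theorem}

\begin{proof}
If $E_{2j}>z_*$, then $w'>0$ immediately to the left of $E_{2j}$ by \eqref{signs}. As $\Re w(E_{2j})=0$, we have $\Re w<0$ there. Hence Lemma~\ref{lem:ess} shows that
\begin{equation}\label{ra}
E_{2j}>z_*\quad\text{implies}\quad E_{2j}\le-b,\qquad j\ge0.
\end{equation}
So there are only finitely many points $E_i$. By \eqref{circ} the function $R$ is rational, and \eqref{prod} follows.

On the parts of the bands to the right of $z_*$, the function $\Im w$ is strictly increasing by \eqref{signs}. In view of \eqref{count},
\begin{equation}\label{rb}
\text{no band meets the interval $(z_*,-b)$.}
\end{equation}

Write $f(z)=6z+f_0+f_1/z+O(z^{-2})$. Then
\[
\frac{d}{d\kappa}w(-\kappa^2)=-\frac{2f(-\kappa^2)}{\sqrt{1+e/\kappa^2}}
=12\kappa^2-2f_0-6e+\frac{2f_1+ef_0+\frac92e^2}{\kappa^2}+O(\kappa^{-4}).
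\]
Since $\la=\Delta(1+O(\Delta^{-2}))$ at $z=-\kappa^2$, comparison with \eqref{asD} yields
\begin{equation}\label{coef}
f_0=-3e,\qquad F=3e^2+4f_1.
\end{equation}
By \eqref{prod}, the first of these identities reads
\[
2z_*=e+\sum_{j=1}^N(E_{2j-2}+E_{2j-1}-2\mu_j)\le e.
\]

If $z_*\ge-b$, then $e\le z_*$ by \eqref{ra}. Thus $2z_*\le e\le z_*$, which gives \eqref{range}. If $z_*<-b$, then by \eqref{rb} the interval $(z_*,-b)$ lies in a gap or in $(-\infty,E_0)$. By \eqref{ra}, the right endpoint of that gap or half-line equals $-b$ and is the last of the points $E_i$. Again \eqref{range} follows.

All bounded bands lie to the left of $z_*$. On them $w'=-\I|w'|$ and $f=-\I\sqrt{e-s}\,|w'|$. Since $f$ is holomorphic off these bands, Cauchy's formula gives \eqref{cauchy}, and then \eqref{coef} gives \eqref{flux}. Finally, $\rho$ is strictly decreasing on each bounded band and takes values in $\pi\Z$ at its endpoints.
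\end{proof}

Next we compare $\nu$ with the growth of the $L^2$ norm. Set
\[
Q=\liminf_{t\to\infty}\frac{\|u(\cdot,t)\|_{L^2}^2}{t}.
\]
The Lieb--Thirring inequality \cite{LT} states that the negative eigenvalues $\tau_j$ of $-\frac{d^2}{dx^2}-u$ in $L^2(\R)$ obey $\sum|\tau_j|^{3/2}\le\frac3{16}\int u^2dx$. By the min-max principle it also holds for the Dirichlet problem on $\R_+$. Thus
\[
\frac32\int_{-\infty}^{-b}|E+b|^{1/2}\cN(E,t)\,dE\le\frac3{16}\|u(\cdot,t)\|_{L^2}^2 .
\]
Fatou's lemma and \eqref{count} now give
\begin{equation}\label{LT}
\frac{3}{2\pi}\int_{-\infty}^{-b}|E+b|^{1/2}|\rho(E)|\,dE\le\frac3{16}Q,
\qquad\text{hence}\qquad
\int_{s<-b}|s+b|^{3/2}d\nu(s)\le Q.
\end{equation}

\begin{lemma}\label{lem:dich}
Suppose that $b\le1/12$. Then $0\le F\le145+4Q$, and the following alternative holds.
\begin{enumerate}[\rm(i)]
\item If $N=0$, then $F\le12b^2$.
\item If $N\ge1$, then $Q\ge1/100$.
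\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) and $F\ge0$ follow from \eqref{range} and \eqref{flux}.

For $s\le-2$ we have $\sqrt{e-s}\le|s+b|^{3/2}$. So these $s$ contribute at most $Q$ to the integral in \eqref{flux}. If $\nu([-2,0])>0$, then $z_*\ge E_{2N-1}\ge-2$. At $z=1$ each factor of the product in \eqref{prod} lies in $(0,1]$, and therefore
\[
18\ge f(1)\ge6+\frac13\int_{[-2,0]}\sqrt{e-s}\,d\nu(s).
\]
So the last integral is at most $36$, and $F\le145+4Q$.

Let $N\ge1$ and $E_0<s<E_1$. Using $\mu_j<E_{2j}$, we find
\[
\prod_{j=1}^N\frac{(\mu_j-s)^2}{(E_{2j-1}-s)(E_{2j}-s)}\le\prod_{j=1}^N\frac{E_{2j}-s}{E_{2j-1}-s}\le\frac{e-s}{E_1-s}.
\]
By \eqref{range} both $e-s$ and $z_*-s$ lie in $[0,|s|]$. Hence
\[
|w'(s)|\le\frac{6|s|^{3/2}}{\sqrt{(s-E_0)(E_1-s)}}.
\]
The part of the first band in $[-1/6,0]$ therefore has $\nu$-measure at most $6^{-1/2}<1/2$. The whole band has measure at least $1$, so $\nu((-\infty,-1/6))\ge1/2$. By \eqref{LT}, $Q\ge\frac12\,12^{-3/2}>1/100$.
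\end{proof}

\section{The conservation laws}\label{sec:laws}

It remains to estimate $Q$ and $F$ in terms of the boundary data. In this section we assume $b\le1/12$ and write
\[
\gamma=\|g\|_{C^1},\qquad \bar g=\int_0^1g\,dt,\qquad \|g\|_{-1}^2=\sum_{n\ne0}\frac{|\hat g(n)|^2}{n^2}.
\]
We will use the time averages
\[
\av{h}=\eps\int_0^\infty\vartheta(\eps t)h(t)\,dt,\qquad \vartheta(s)=3(1-s)_+^2,
\]
and all limits in the proofs refer to $\eps\to0$. The average of a periodic function tends to its mean, and $\av{J}\to F$ by Lemma~\ref{lem:conv}. Put $\Sigma(x)=\av{v(x,\cdot)^2}$.

Let $\phi(t)$ be smooth and $1$-periodic, and let $\chi\in C_c^\infty([0,\infty))$. Multiplying \eqref{cons} by $\phi\chi$, averaging, and integrating by parts, we obtain
\begin{multline}\label{test}
\av{\phi J}\chi(0)-\av{\phi\,v_x(0,\cdot)}\chi'(0)+\av{\phi v_0}\chi''(0)\\
+\int_0^\infty\big(3\av{\phi v^2}\chi'+\av{\phi v}\chi'''+\av{\phi'v}\chi\big)dx=r.
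\end{multline}
The remainder $r$ collects the term at $t=0$ and the term in which $\vartheta$ is differentiated. Since $(\vartheta')^2=12\vartheta$, it satisfies
\begin{equation}\label{rem}
|r|\le C\eps\|\phi\|_\infty\int_0^\infty\big(\Sigma(x)^{1/2}+|v(x,0)|\big)|\chi(x)|\,dx .
\end{equation}
We fix a smooth nonincreasing function $\eta$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\begin{lemma}\label{lem:Q}
We have $Q\le C\gamma(1+\gamma^2+F)$. Moreover, $A=\int_0^1\Sigma\,dx$ remains bounded as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $D=\av{v_x(0,\cdot)^2}^{1/2}$. Apply \eqref{test} with $\phi=1$ and $\chi(x)=\int_x^\infty\zeta$, where $\zeta=\eta^4$. This gives
\[
3\int\Sigma\zeta\,dx=\av{J}\chi(0)+\av{v_x(0,\cdot)}-\int\av{v}\zeta''dx-r .
\]
As $|\zeta''|+\chi\le C\zeta^{1/2}$, the Cauchy--Schwarz inequality shows that, for small $\eps$,
\begin{equation}\label{A}
A\le C(1+F+D).
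\end{equation}
Next take $\phi=g$ and a function $\chi$ supported in $[0,1]$ and equal to $1$ near $0$. Then
\[
|\av{gJ}|\le C\gamma(1+A)+o(1).
\]
Equation \eqref{kdv} implies
\[
\frac{d}{dt}\|u\|_{L^2}^2=\alpha g^2+4g^3+2g\big(J-3v_0^2\big)-v_x(0,t)^2 .
\]
Averaging this identity and using the last two estimates, we get
\[
\eps^2\int_0^\infty|\vartheta'(\eps t)|\,\|u(\cdot,t)\|_{L^2}^2\,dt+D^2\le C\gamma(1+\gamma^2+F+D)+o(1).
\]
So $D$ remains bounded, and so does $A$. Since $\int_0^1s|\vartheta'(s)|\,ds=1$, the lower limit of the first term is at least $Q$. Finally $C\gamma D-D^2\le C^2\gamma^2$, and the bound for $Q$ follows.
\end{proof}

The next lemma shows that an oscillating boundary value forces a positive mass flux.

\begin{lemma}\label{lem:mean}
Suppose that $F\le12b^2$. Then there is a number $B\ge0$ such that
\[
\bar g+2B\le Cb\qquad\text{and}\qquad \|g\|_{-1}\le C(B+B^{1/2}).
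\]
\end{lemma}

\begin{proof}
Set $B=\limsup\int_0^1x\Sigma(x)\,dx$, which is finite by Lemma~\ref{lem:Q}. For $L\ge1$ apply \eqref{test} with $\phi=1$ and $\chi(x)=\int_x^\infty\zeta$, where now $\zeta(x)=x\,\eta(x/L)^4$. Then $\chi(0)\le2L^2$, $\chi'(0)=0$, and $\chi''(0)=-1$. Hence
\[
3\int\Sigma\zeta\,dx+\av{v_0}=\av{J}\chi(0)-\int\av{v}\zeta''dx-r .
\]
The function $\zeta''$ is supported in $[L,2L]$, and $\int(\zeta'')^2\zeta^{-1}dx\le CL^{-2}$. Thus
\[
\Big|\int\av{v}\zeta''dx\Big|\le\frac12\int\Sigma\zeta\,dx+CL^{-2}.
\]
In \eqref{rem} we use the boundedness of $A$ for $x\le1$, and $\chi\le4L^2\zeta$ for $x\ge1$. This shows that $|r|\le o(1)(1+\int\Sigma\zeta\,dx)$ for fixed $L$. Consequently,
\[
2B+\bar g+b\le2FL^2+CL^{-2}.
\]
The first claim follows by taking $L=b^{-1/2}$ if $b>0$, and by letting $L\to\infty$ if $b=0$.

Now let $\phi$ have mean zero, and let $\chi$ be supported in $[0,1]$ and equal to $x^2/2$ near $0$. Then $|\chi'|\le Cx$ and $|\chi|+|\chi'''|\le Cx^{1/2}$. So \eqref{test} gives
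\[
\Big|\int_0^1\phi g\,dt\Big|\le C\|\phi\|_{H^1(0,1)}(B+B^{1/2}),
\]
and the second claim follows by duality.
\end{proof}

Combining the spectral alternative with these estimates, we arrive at our main result.

\begin{theorem}\label{thm:main}
There are absolute constants $\delta,c,C>0$ with the following property. Let $0\le\alpha\le1/2$, and let $g$ be smooth and $1$-periodic with $\|g\|_{C^1}\le\delta$. If \eqref{kdv} has an asymptotically $1$-periodic solution, then
\begin{equation}\label{nec}
\bar g+c\|g\|_{-1}^2\le C\alpha\qquad\text{and}\qquad \min g\le\alpha/6 .
\end{equation}
In particular, if $\alpha=0$, $\bar g\ge0$, and $0<\|g\|_{C^1}\le\delta$, then no solution is asymptotically $1$-periodic.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:dich} and \ref{lem:Q} show that $Q$ is finite and that $Q\le C\delta(1+Q)$ for $\delta\le1$. For small $\delta$ this gives $Q<1/100$. Hence $N=0$ and $F\le12b^2$. In Lemma~\ref{lem:mean} we then have $B\le C$, so that $\|g\|_{-1}^2\le CB$. This proves the first inequality in \eqref{nec}.

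The rotation number is constant on $(-\infty,e)$, and this constant is zero by \eqref{LT}. Integrating \eqref{cauchy} with $\nu=0$, we obtain
\[
\rho(E)=(4E+2e)\sqrt{E-e},\qquad E\ge e .
\]
As $-2b\le e\le0$, it follows that $\rho(E)>0$ for all $E>b$. Suppose that $\min v_0>2E$ for such an $E$. The angle of a real solution of \eqref{time} satisfies $\theta_t=4E-2v_0<0$ whenever $\theta\in\pi\Z$. So it is bounded from above, and $\rho(E)\le0$ by Lemma~\ref{lem:rot}. This contradiction shows that $\min v_0\le2b$, that is, $\min g\le b$.
\end{proof}

For data of arbitrary size and $\alpha=0$, the same argument shows that asymptotic periodicity requires the emission of solitons to be locked to the wavemaker.

\begin{theorem}\label{thm:lock}
Let $\alpha=0$, and let $g\not\equiv0$ be smooth and $1$-periodic with $\bar g\ge0$. If a solution of \eqref{kdv} is asymptotically $1$-periodic, then
\[
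\lim_{E\uparrow0}\,\lim_{t\to\infty}\frac{\cN(E,t)}{t}
\]
is a positive integer, and $\liminf_{t\to\infty}t^{-1}\|u(\cdot,t)\|_{L^2}^2\ge1/100$.
\end{theorem}

\begin{proof}
If $N=0$, then $F=0$, and Lemma~\ref{lem:mean} gives $B=0$ and $g\equiv0$. Hence $N\ge1$, and $Q\ge1/100$ by Lemma~\ref{lem:dich}. Since $Q$ is finite, $\rho=0$ on $(-\infty,E_0)$ by \eqref{LT}. Moreover, $e=0$ by \eqref{range}. So the limit equals $\nu(\R)$ by \eqref{count}, and this is a positive integer.
\end{proof}

We finally return to the sinusoidal wavemaker.

\begin{theorem}\label{thm:sine}
There are absolute constants $c_1,C_1>0$ such that, if $\alpha\ge0$, $\omega>0$, and $g$ is as in \eqref{window}, then no solution of \eqref{kdv} is asymptotically $2\pi/\omega$-periodic.
\end{theorem}

\begin{proof}
Let $T=2\pi/\omega$. The scaling \eqref{scale} leads to the drift $\alpha'=T^{2/3}\alpha$ and the boundary value $a'\sin2\pi t$ with $a'=T^{2/3}a$. Condition \eqref{window} becomes
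\[
(2\pi)^{2/3}C_1^2\alpha'<(a')^2,\qquad a'\le(2\pi)^{2/3}c_1 .
\]
For small $c_1$ and large $C_1$, the assumptions of Theorem~\ref{thm:main} hold and the first inequality in \eqref{nec} fails.
\end{proof}

\begin{remark}
\emph{(i)} The sign condition on $\bar g$ cannot be dropped. For $\alpha=0$ and $x_0>0$, the function $u=-2(x+x_0)^{-2}$ is a stationary solution, and its boundary value is small if $x_0$ is large.

\emph{(ii)} A constant $g$ has arbitrarily short periods. So \eqref{scale} and the second inequality in \eqref{nec} show that, for every $\alpha\ge0$ and every constant $g>\alpha/6$, no solution converges locally uniformly to a smooth steady state.

\emph{(iii)} For $\alpha=0$ and $g=a\sin\omega t$, we may also apply Theorem~\ref{thm:main} with $T=2\pi j/\omega$. This excludes all subharmonic responses of order $j\le c(\omega^{2/3}/a)^{3/5}$. We do not exclude locking to still longer periods.
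\end{remark}

\end{document}
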